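\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\muR}{\mu_{\mathbb R}}
\newcommand{\muC}{\mu_{\mathbb C}}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem*{defin}{Definition}
\newtheorem{exam}{Example}

\begin{document}
\pagestyle{plain}
\title{Sharp Solvability Conditions for Radial Non-Archimedean Pseudo-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the equation $D^\alpha u+a(|x|_K)u=f(|x|_K)$, $\alpha>0$, for radial functions on a non-Archimedean local field $K$. Kochubei proved its strong solvability when $|x|_K^\alpha a$ and $f$ have power decay at infinity. We find the largest possible class of right-hand sides, and a necessary and sufficient condition on a complex coefficient $a$ for solvability in this class. The condition is made explicit under a bound for the modulus of $|x|_K^\alpha a$, a lower bound for its real part, or a lower bound in the real case. All three constants are optimal, for every $K$ and $\alpha$. For $a\ge 0$, either every initial value or exactly one is admissible, according to the divergence or convergence of a single series.
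\end{abstract}

\section{Introduction}

The Vladimirov operator $D^\alpha$, $\alpha >0$, takes the place of differentiation in the analysis of complex-valued functions on a non-Archimedean local field $K$; see \cite{VVZ}, \cite{K01}. Kochubei \cite{K14} showed that on radial functions the Cauchy problem
\begin{equation}\label{cp}
D^\alpha u+a(|x|_K)u=f(|x|_K),\qquad u(0)=u_0,
\end{equation}
can be reduced to an integral equation of Volterra type. Since $D^\alpha$ is nonlocal, a solution of the integral equation need not satisfy \eqref{cp} pointwise. Whether it does, that is whether it is a strong solution, depends on its behavior at infinity.

Let $q$ be the cardinality of the residue field. Theorem 2 of \cite{K14} gives a strong solution if $a,f$ are continuous, $a$ omits all the values $-q^{\alpha m}$, $m\in\mathbb Z$, and
\begin{equation}\label{old}
|a(|x|_K)|\le C|x|_K^{-\alpha-\varepsilon},\quad |f(|x|_K)|\le C|x|_K^{-\varepsilon}\qquad (|x|_K>1)
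\end{equation}
with some $\varepsilon>0$. Real nonlinear equations $D^\alpha u=F(|x|_K,u)$ were treated in \cite{K20}, and singularities $|x|_K^{-\gamma}$, $\gamma<\min(1,\alpha)$, at the origin were admitted in \cite{AKS}. Both papers assume that at infinity the Lipschitz constant of $F$ is less than $|x|_K^{-\alpha}$, and that $F=O(|x|_K^{-\alpha-\varepsilon})$ uniformly in $u$. Power series solutions near a regular singularity were constructed in \cite{Se}. Potentials of the critical order $|x|_K^{-\alpha}$ appear in \cite{BGM}, \cite{Su} in connection with a different question, the nonnegativity of $D^\alpha+a$.

In this paper we replace \eqref{old} by necessary and sufficient conditions. Put $c_n=q^{\alpha n}a(q^n)$. A strong solution can exist only if $f$ belongs to an explicit class $\mathcal R_a$. If $c_n$ is bounded, this means that $f(q^n)$, $n\ge0$, has bounded variation and tends to zero, however slowly. We call the problem well posed if it has a unique strong solution for all $u_0$ and all $f\in\mathcal R_a$. Theorem 1 characterizes this property for complex coefficients with arbitrary behavior at infinity. One of its conditions is that $c_n\ne-q^\alpha$ for all $n$. Assuming this, we obtain in Theorem 2 explicit constants $\mu_0,\muR,\muC>q^\alpha/2$ with the following properties.

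If $\limsup|c_n|<\mu_0$, the problem is well posed. If $a$ is real and $\liminf c_n>-\muR$, the problem is well posed if and only if
\begin{equation}\label{series}
\sum_{n=0}^\infty\frac1{1+q^{\alpha n}|a(q^n)|}=\infty .
\end{equation}
Thus $a$ may behave at infinity like $|x|_K^{-\alpha}\log|x|_K$, but not like $|x|_K^{-\alpha}\log^{1+\varepsilon}|x|_K$. There is a similar criterion for complex $a$ with $\liminf\R c_n\ge-\muC$. None of the three constants can be increased, and the two strict inequalities cannot be made non-strict. We also give an explicit criterion for slowly varying coefficients, describe all solvable problems with $a\ge0$ (Theorem 3), and weaken the conditions of \cite{K20}, \cite{AKS} at the origin and at infinity (Theorem 4).

The proofs rest on a reduction of \eqref{cp} to a difference equation of the second order. It has the form of Polyak's heavy ball iteration \cite{P} with the momentum $\rho=q^{-\alpha-1}$ and with variable complex steps, which may approach zero. We borrow several ideas from stability theory: the closed graph argument in Perron's method (see \cite{C}), Datko's passage from summability to exponential decay \cite{D}, and the small gain argument behind the complex stability radius \cite{HP}. The constant $\muC$ corresponds to the circle criterion, which was applied to the heavy ball iteration in \cite{UPS}. The constant $\muR$ corresponds to the step bound $2(1-\rho)$ known for convex minimization \cite{GFJ}. Here we need that bound for arbitrary sequences of positive steps, and our proof uses the inequality $\rho<1/2$, valid for every local field.

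\section{Preliminaries}

{\bf 2.1. Local fields and notation.} The absolute value $|\cdot|_K$ is normalized, so that its nonzero values are $q^n$, $n\in\mathbb Z$. We write $B_n=\{x\in K:|x|_K\le q^n\}$; the Haar measure of $B_0$ equals 1. A radial function on $K\setminus\{0\}$ is identified with the sequence of its values $u(q^n)$. Throughout the paper,
$$
\sigma=q^{-1},\quad \tau=q^{-\alpha},\quad \rho=\sigma\tau,\quad \kappa=(1-\sigma)(1-\tau),\quad
\theta=\frac{q^\alpha\kappa}{1-\rho},\quad \beta=\frac{1+\rho}{1-\rho}.
$$
Note that $0<\rho<1/2$ and $\sigma+\tau+\kappa=1+\rho$. We put $j_+=\max(j,0)$. The space $bv_0$ consists of the sequences $\{b_n\}_{n\ge0}$ with $b_n\to0$ and $\sum|b_{n+1}-b_n|<\infty$; it contains $\ell^1$. The letter $C$ stands for positive constants which may change from line to line.

\bigskip
{\bf 2.2. Operators on radial functions.} We use two formulas from \cite{K14}. For a radial function $u$ and $x\ne0$, the integral
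$$
(D^\alpha u)(x)=\frac{1-q^\alpha}{1-q^{-\alpha-1}}\int\limits_K|t|_K^{-\alpha-1}\left[u(|x-t|_K)-u(|x|_K)\right]dt
$$
converges absolutely precisely when
\begin{equation}\label{dom}
\sum_{k\le0}q^k|u(q^k)|<\infty,\qquad \sum_{k\ge0}q^{-\alpha k}|u(q^k)|<\infty .
\end{equation}
Its value is given by Lemma 1 of \cite{K14}. Since $\frac{q^\alpha+q-2}{q(1-\rho)}=q^\alpha-\theta$, that formula reads
\begin{equation}\label{D}
(D^\alpha u)(q^n)=\tau^{n-1}u(q^n)-\sum_{k\in\mathbb Z}\rho^{(n-k)_+}y_k,\qquad y_k=\theta\tau^ku(q^k).
\end{equation}

For $k\le0$, let $w_k=\max(q^k,q^{\alpha k})$ if $\alpha\ne1$, and $w_k=(1+|k|)q^k$ if $\alpha=1$. Denote by $\mathcal L$ the class of radial functions $v$ with
$$
\sum_{k\le0}w_k|v(q^k)|<\infty .
$$
This is a condition at the origin only. It holds for continuous functions and for $|x|_K^{-\gamma}$, $\gamma<\min(1,\alpha)$. By Lemma 2 of \cite{K14}, the fractional integral $I^\alpha$ introduced there is defined on $\mathcal L$. Evaluating the integrals in that lemma over spheres, we have, for all $\alpha>0$,
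\begin{equation}\label{I}
\tau^{n-1}(I^\alpha v)(q^n)=v(q^n)-\kappa\sum_{k<n}\varphi_{n-k}v(q^k),\qquad \varphi_j=\sum_{i=0}^{j-1}\sigma^i\tau^{j-1-i}.
\end{equation}
In particular $I^\alpha1=0$, because $\sum\varphi_j=\kappa^{-1}$. We have $\varphi_j\le Cw_{-j}$, and $q^{\alpha n}w_{k-n}\le\min(1,q^{(\alpha-1)n})w_k$ for $k\le n\le0$. Therefore
\begin{equation}\label{Iest}
|(I^\alpha v)(q^n)|\le C\min\left(1,q^{(\alpha-1)n}\right)\sum_{k\le n}w_k|v(q^k)|,\qquad n\le0 .
\end{equation}

\section{Fractional Differentiation and a Difference Equation}

{\bf 3.1. The reduction.} We first specify how the initial condition is understood.

\begin{defin}
A radial function $u$ is a strong solution of the problem $D^\alpha u=F(|x|_K,u)$, $u(0)=u_0$, if it satisfies \eqref{dom}, the equation holds for every $x\ne0$, and
\begin{equation}\label{init}
u(|x|_K)=u_0+o\left(\min(1,|x|_K^{\alpha-1})\right),\qquad x\to0 .
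\end{equation}
\end{defin}

For $\alpha\le1$, \eqref{init} is just continuity at the origin. For $\alpha>1$ continuity would not give uniqueness, since $|x|_K^{\alpha-1}$ vanishes at the origin and is annihilated by \eqref{D}. By \eqref{Iest}, the condition \eqref{init} holds for all the functions $u_0+I^\alpha v$, $v\in\mathcal L$, among which solutions are sought in \cite{K14}. If $a$ and $f$ are continuous and $u$ is a strong solution of \eqref{cp}, then $D^\alpha u=f-au$ has a limit at the origin, so that $u$ is also a strong solution in the sense of \cite{K14}.

Given radial functions $u$ and $v$, define $y_n$ as in \eqref{D} and put
\begin{equation}\label{Z}
Z_n=\tau^{n-1}u(q^n)-v(q^n).
\end{equation}
If $u=u_0+I^\alpha v$, then by \eqref{I}
\begin{equation}\label{ZI}
Z_n=u_0\tau^{n-1}-\kappa\sum_{k<n}\varphi_{n-k}v(q^k).
\end{equation}

\begin{lem}
Let $v\in\mathcal L$. If $u=u_0+I^\alpha v$, then
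\begin{equation}\label{rec}
Z_{n+1}-(1+\rho)Z_n+\rho Z_{n-1}=-(1-\rho)y_n,\qquad n\in\mathbb Z .
\end{equation}
A function $u$ is a strong solution of the problem $D^\alpha u=v$, $u(0)=u_0$, if and only if $u=u_0+I^\alpha v$ and
\begin{equation}\label{inf}
\sum_{n\ge0}|y_n|<\infty,\qquad \lim_{n\to\infty}Z_n=0 .
\end{equation}
In this case $Z_n=\sum_k\rho^{(n-k)_+}y_k$ and $\{Z_n\}_{n\ge0}\in bv_0$.
\end{lem}

{\it Proof}. Since $(1-\rho)y_n=\kappa(Z_n+v(q^n))$, the relation \eqref{rec} is equivalent to
\begin{equation}\label{rec2}
Z_{n+1}-(\sigma+\tau)Z_n+\rho Z_{n-1}=-\kappa v(q^n).
\end{equation}
The sequences $\tau^n$ and $\varphi_n$ solve the corresponding homogeneous equation, and $\varphi_0=0$, $\varphi_1=1$. Hence \eqref{ZI} implies \eqref{rec2}.

For $u$ satisfying \eqref{dom}, put $\widehat Z_n=\sum_k\rho^{(n-k)_+}y_k$. By \eqref{D}, the equality $D^\alpha u=v$ means that $Z=\widehat Z$. The left-hand side of \eqref{rec}, applied to $n\mapsto\rho^{(n-k)_+}$, equals $-(1-\rho)$ for $n=k$ and zero otherwise. Thus $\widehat Z$ satisfies \eqref{rec}. Each sequence $n\mapsto\rho^{(n-k)_+}$ tends monotonically to zero, and $\sum_k\rho^{(-k)_+}|y_k|<\infty$ by \eqref{dom}. Therefore $\widehat Z\in bv_0$.

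Let $u$ be a strong solution. Then $Z=\widehat Z$, which gives \eqref{inf}, \eqref{rec2} and the last assertion. The sequence \eqref{ZI} also satisfies \eqref{rec2}, whose characteristic roots are $\tau$ and $\sigma$. Subtracting, we find that $u-u_0-I^\alpha v$ is a linear combination of $1$ and $|x|_K^{\alpha-1}$ (of $1$ and $\log|x|_K$, if $\alpha=1$). It vanishes by \eqref{init} and \eqref{Iest}.

Conversely, let $u=u_0+I^\alpha v$ satisfy \eqref{inf}. Then \eqref{init} and \eqref{dom} hold. Both $Z$ and $\widehat Z$ satisfy \eqref{rec}, so that $Z_n-\widehat Z_n=C_1+C_2\rho^n$. Letting $n\to\infty$ we get $C_1=0$. As $n\to-\infty$, $u(q^n)$ is bounded and $v(q^n)=O(\sigma^n)$. Hence $Z_n$ and $\widehat Z_n$ are $O(\sigma^n+\tau^n)=o(\rho^n)$, and $C_2=0$. $\qquad\blacksquare$

\medskip
To write \eqref{rec} as a system, put
$$
R_n=\frac{\rho}{1-\rho}(Z_{n-1}-Z_n),\qquad W_n=Z_n-R_n,\qquad X_n=\binom{Z_n}{R_n},
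$$
$$
T(\zeta)=\begin{pmatrix}1-(1-\rho)\zeta&-(1-\rho)\\ \rho\zeta&\rho\end{pmatrix},\qquad g=\binom{-(1-\rho)}{\rho}.
$$
Then \eqref{rec} becomes
\begin{equation}\label{sys}
X_{n+1}=T(0)X_n+y_ng,\quad\text{that is}\quad W_{n+1}=W_n-y_n,\quad R_{n+1}=\rho(R_n+y_n).
\end{equation}
Observe that $T(\zeta)X_n=T(0)X_n+\zeta Z_ng$. We use the norm $\|X\|=|Z|+|R|$ on $\mathbb C^2$ and denote the standard basis by $e_1,e_2$. Then $\|g\|=\|T(0)\|=1$ and $\|T(\zeta)\|\le1+|\zeta|$.

The characteristic polynomial of $T(\zeta)$ equals $(1-\rho)z(\zeta-h(z))$, where
$$
h(z)=\frac{1+\rho-z-\rho z^{-1}}{1-\rho},\qquad h(e^{it})=\beta(1-\cos t)-i\sin t .
$$
The Joukowski function $h$ maps $\{|z|\ge1\}$ onto the complement of the open ellipse
$$
\mathcal E=\left\{\zeta:\ (\beta^{-1}\R\zeta-1)^2+(\Imm\zeta)^2<1\right\}.
$$
Consequently, the spectral radius of $T(\zeta)$ is less than 1 if and only if $\zeta\in\mathcal E$.

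\bigskip
{\bf 3.2. Stable sequences.} Given complex numbers $\eta_n$, $n\ge0$, consider the system
\begin{equation}\label{hom}
X_{n+1}=T(\eta_n)X_n ,
\end{equation}
which is \eqref{sys} with $y_n=\eta_nZ_n$. For $n\ge m\ge0$, let
$$
\Phi(n,m)=T(\eta_{n-1})\cdots T(\eta_m),\qquad s(m,n)=\sum_{k=m}^{n-1}|\eta_k| ,
$$
where $\Phi(m,m)$ is the identity matrix. Denote by $G(n,m)$ the upper left entry of $\Phi(n,m)$. We always have
\begin{equation}\label{gron}
\|\Phi(n,m)\|\le e^{s(m,n)} .
\end{equation}

\begin{defin}
The sequence $\{\eta_n\}$ is called stable if
\begin{equation}\label{basic}
M:=\sup|\eta_n|<\infty,\qquad \sum|\eta_n|=\infty,
\end{equation}
and there exist $C,\delta>0$ such that
\begin{equation}\label{exp}
\|\Phi(n,m)\|\le Ce^{-\delta s(m,n)},\qquad n\ge m\ge0 .
\end{equation}
\end{defin}

By \eqref{gron}, it suffices to check \eqref{exp} for large $m$.

\begin{lem}
Let $\mathcal N$ be any norm on $\mathbb C^2$. If $\{\eta_n\}$ satisfies \eqref{basic} but is not stable, then for every integer $j\ge2$ there exist $m_j\ge j$ and a solution $X^j$ of \eqref{hom} such that
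\begin{equation}\label{slow}
\mathcal N(X^j_{m_j})=1,\qquad \mathcal N(X^j_n)\ge1-1/j\quad\text{whenever } n\ge m_j,\ s(m_j,n)\le j .
\end{equation}
\end{lem}

{\it Proof}. Suppose this fails for some $j$. Then for any $m\ge j$ and any nonzero solution $X$ we find successively $m=n_0<n_1<\ldots$ with $s(n_i,n_{i+1})\le j$ and $\mathcal N(X_{n_{i+1}})\le(1-1/j)\mathcal N(X_{n_i})$. If $n_i\le n<n_{i+1}$, then $s(m,n)\le(i+1)j$, and $\|X_n\|\le Ce^j(1-1/j)^i\|X_m\|$ by \eqref{gron}. This gives \eqref{exp}, a contradiction. $\qquad\blacksquare$

\begin{lem}
Suppose that $\sum|\eta_n|=\infty$, and that $\sum_{n\ge m}|\eta_nG(n,m)|\le H$ for all large $m$, with a constant $H$. Then $\{\eta_n\}$ is stable.
\end{lem}

{\it Proof}. The sequence is bounded, since $G(m,m)=1$. We have $T(\zeta)e_2=\rho e_2-(1-\rho)e_1$ for every $\zeta$, whence
$$
\Phi(n,m)e_2=\rho^{n-m}e_2-(1-\rho)\sum_{k=m+1}^n\rho^{k-m-1}\Phi(n,k)e_1 .
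$$
It follows that $\sum_{n\ge m}|\eta_nZ_n|\le H\|X_m\|$ for every solution of \eqref{hom} and all large $m$. Now \eqref{sys} gives $\sum_{n\ge m}|R_n|\le C\|X_m\|$, and $\|X_n\|\le(1+H)\|X_k\|$ for $n\ge k\ge m$. Therefore
$$
s(m,n)\|X_n\|\le(1+H)\sum_{k=m}^{n-1}|\eta_k|\,\|X_k\|\le C\|X_m\| .
$$
This is incompatible with \eqref{slow} for large $j$, as we see by taking $n$ with $j-M\le s(m_j,n)\le j$. $\qquad\blacksquare$

\medskip
Assume \eqref{basic}. Given $t>0$ and integers $m_j\to\infty$, we will write
\begin{equation}\label{win}
n_j=\min\{n:s(m_j,n)\ge t\},\quad J_j=\{m_j,\ldots,n_j-1\},\quad \varepsilon_j=\max_{k\in J_j}|\eta_k| .
\end{equation}
Note that $t\le s(m_j,n_j)\le t+M$.

\begin{lem}
Suppose that $\varepsilon_j\to0$. Then, uniformly over solutions of \eqref{hom} with $\|X_{m_j}\|\le C$,
$$
R_{n_j}=o(1),\qquad |W_{n_j}|=|W_{m_j}|\exp\Big(-\sum_{k\in J_j}\R\eta_k\Big)+o(1).
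$$
\end{lem}

{\it Proof}. By \eqref{gron}, the vectors $X_k$, $m_j\le k\le n_j$, are uniformly bounded. Hence $|R_k|\le C(\rho^{k-m_j}+\varepsilon_j)$ by \eqref{sys}. As $n_j-m_j\ge t/\varepsilon_j$, this proves the first relation. It also shows that $\sum_{J_j}|\eta_kR_k|=O(\varepsilon_j)$. It remains to iterate the equality $W_{k+1}=(1-\eta_k)W_k-\eta_kR_k$ and use the expansion $\log|1-\eta_k|=-\R\eta_k+O(\varepsilon_j|\eta_k|)$. $\qquad\blacksquare$

\section{Fractional Differential Equations}

{\bf 4.1. The integral equation.} Following \cite{K20}, we call $u$ a mild solution of the problem $D^\alpha u=F(|x|_K,u)$, $u(0)=u_0$, if
\begin{equation}\label{mild}
u=u_0+I^\alpha F(\cdot,u) ;
\end{equation}
we require in addition that $u$ be bounded near the origin. By \eqref{I}, this equation makes sense on any ball $B_n$. In the next lemma all functions are real, or all are complex.

\begin{lem}
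Let $F(\cdot,0)\in\mathcal L$ and $|F(r,\xi)-F(r,\xi')|\le L(r)|\xi-\xi'|$, where $L\in\mathcal L$. Then every strong solution is a mild one. If $N\in\mathbb Z\cup\{\infty\}$ and the mappings $\xi\mapsto\xi-q^{\alpha(n-1)}F(q^n,\xi)$ are bijective for all $n<N$, then there is exactly one mild solution on $\{|x|_K<q^N\}$.
\end{lem}

{\it Proof}. If $u$ is bounded near the origin, then $F(\cdot,u)\in\mathcal L$, so that the first assertion follows from Lemma 1. By \eqref{Iest}, for all sufficiently negative $m$ the right-hand side of \eqref{mild} is a contraction in the space of bounded radial functions on $B_m$. For $n>m$, by \eqref{I}, the equation expresses $u(q^n)-q^{\alpha(n-1)}F(q^n,u(q^n))$ through the values $u(q^k)$, $k<n$. This determines the remaining values one after another. $\qquad\blacksquare$

\medskip
We turn to \eqref{cp}, assuming that $a,f\in\mathcal L$. Put
$$
c_n=q^{\alpha n}a(q^n),\qquad \eta_n=\frac{\theta}{q^\alpha+c_n}.
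$$
The mappings in Lemma 5 are all bijective, and all $\eta_n$ are defined, exactly when
\begin{equation}\label{nonres}
c_n\ne-q^\alpha\qquad\text{for all }n\in\mathbb Z .
\end{equation}
For a mild solution, \eqref{Z} with $v=f-au$ gives
\begin{equation}\label{point}
\tau^n(q^\alpha+c_n)u(q^n)=Z_n+f(q^n).
\end{equation}
Thus, under \eqref{nonres}, the system \eqref{sys} holds with $y_n=\eta_n(Z_n+f(q^n))$.

\bigskip
{\bf 4.2. Strong solutions.} Denote by $\mathcal R_a$ the class of those $f\in\mathcal L$ which admit a decomposition
\begin{equation}\label{Ra}
f(q^n)=f'_n+f''_n\quad(n\ge0),\qquad \{f'_n\}\in bv_0,\qquad \sum_{n\ge0}\frac{|f''_n|}{1+|c_n|}<\infty .
\end{equation}
If $\{c_n\}$ is bounded, this simply means that $\{f(q^n)\}\in bv_0$. Recall that \eqref{cp} is called well posed if it has a unique strong solution for all $u_0\in\mathbb C$ and $f\in\mathcal R_a$.

\begin{teo}
Let $a\in\mathcal L$. If the problem \eqref{cp} with $f\in\mathcal L$ has a strong solution, then $f\in\mathcal R_a$. The following conditions are equivalent:
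\begin{itemize}
\item[{\rm(i)}] the problem \eqref{cp} is well posed;
\item[{\rm(ii)}] it has a strong solution for $u_0=0$ and every continuous $f$ with $\{f(q^n)\}\in bv_0$;
\item[{\rm(iii)}] \eqref{nonres} holds, and the sequence $\{\eta_n\}_{n\ge0}$ is stable.
\end{itemize}
\end{teo}

{\it Proof}. By \eqref{point}, $f(q^n)=-Z_n+\theta^{-1}(q^\alpha+c_n)y_n$. For a strong solution this is a decomposition \eqref{Ra}, by Lemma 1. Clearly, (i) implies (ii).

Assume (ii). Since $a\in\mathcal L$, we have $c_n\to0$ as $n\to-\infty$. If \eqref{nonres} fails, let $n$ be the least index with $c_n=-q^\alpha$, and let $f$ be the indicator of the sphere $|x|_K=q^n$. By Lemma 5, the solution vanishes on $B_{n-1}$. Then $Z_n=0$ by \eqref{ZI}, and \eqref{point} reads $0=1$. This proves \eqref{nonres}.

Let $\chi_m$, $m\ge0$, be the indicator of $B_{m-1}$. As $I^\alpha1=0$, the solution with $f=\chi_m$, $u_0=0$ vanishes on $B_{m-1}$, and \eqref{ZI} gives $Z_n=-1$ for $n\le m$. Hence $X_m=-e_1$, and
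\begin{equation}\label{step}
X_n=-\Phi(n,m)e_1,\qquad y_n=-\eta_nG(n,m)\qquad(n\ge m).
\end{equation}
By \eqref{inf}, $G(n,m)\to0$ as $n\to\infty$. If $\sum_{k\ge m}|\eta_k|<1/2$ for some $m$, then \eqref{sys}, \eqref{gron} and the equality $T(0)e_1=e_1$ give $|G(n,m)-1|\le e^{1/2}/2<1$ for all $n\ge m$, a contradiction. Thus $\sum|\eta_n|=\infty$.

Next, for $\xi\in\ell^1$ the function $f=\sum_{m\ge0}\xi_m\chi_m$ is admissible in (ii). The terms with $m>n$ are constant on $B_n$ and do not affect the solution there. Therefore
$$
y_n=-\sum_{m=0}^n\eta_nG(n,m)\xi_m,\qquad n\ge0 .
$$
By \eqref{inf}, this formula defines a linear operator on the whole of $\ell^1$ with values in $\ell^1$. Its graph is closed, since each $y_n$ depends continuously on $\xi$. So the operator is bounded, that is $\sup_m\sum_{n\ge m}|\eta_nG(n,m)|<\infty$. Lemma 3 yields (iii).

Assume (iii), and let $f\in\mathcal R_a$, $u_0\in\mathbb C$. By Lemmas 1 and 5, we only have to check \eqref{inf} for the unique mild solution. Put $Y_n=X_n+f'_ne_1$. Then
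\begin{equation}\label{Y}
Y_{n+1}=T(\eta_n)Y_n+b_n,\qquad |y_n|\le|\eta_n|\,\|Y_n\|+|\eta_nf''_n|,
\end{equation}
where $b_n=\eta_nf''_ng+(f'_{n+1}-f'_n)e_1$. Since $\eta_nc_n=\theta-q^\alpha\eta_n$, the sequence $|\eta_n|(1+|c_n|)$ is bounded. Hence $\sum|\eta_nf''_n|<\infty$ and $\sum\|b_n\|<\infty$. We have
$$
Y_n=\Phi(n,0)Y_0+\sum_{k=0}^{n-1}\Phi(n,k+1)b_k .
$$
By stability and dominated convergence, $Y_n\to0$, so that $Z_n\to0$. Finally,
$$
\sum_{n\ge m}|\eta_n|\,\|\Phi(n,m)\|\le C\sum_{n\ge m}|\eta_n|e^{-\delta s(m,n)}\le Ce^{\delta M}\int_0^\infty e^{-\delta s}\,ds
$$
uniformly in $m$. Therefore $\sum|\eta_n|\,\|Y_n\|<\infty$, and $\sum|y_n|<\infty$. $\qquad\blacksquare$

\bigskip
{\bf 4.3. Explicit conditions.} For $|z|=1$, $z\ne1$, let
$$
\Lambda(z)=q^\alpha-\frac{\theta}{h(z)}=q^\alpha\frac{(z-\sigma)(z-\tau)}{(z-1)(z-\rho)} .
$$
Our constants are
$$
\mu_0=\min_{|z|=1,\ z\ne1}|\Lambda(z)|,\qquad \muR=q^\alpha-\frac\theta2,\qquad \muC=q^\alpha-\frac{\beta\theta}2 ;
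$$
a closed expression for $\mu_0$ is given in \eqref{mu0} below. From the formula for $h(e^{it})$,
\begin{equation}\label{ReL}
\R\Lambda(e^{it})=q^\alpha-\frac{\beta\theta}{\beta^2(1-\cos t)+1+\cos t}>\muC .
\end{equation}
Since $\kappa\le(1-\sqrt\rho)^2$, we have $\beta\theta<q^\alpha$, so that all three constants exceed $q^\alpha/2$.

The complex counterpart of \eqref{series} is the following condition: for some $C,\delta>0$,
\begin{equation}\label{S}
\sum_{n\ge0}|\eta_n|=\infty,\qquad \sum_{k=m}^{n-1}\R\eta_k\ge\delta\sum_{k=m}^{n-1}|\eta_k|-C\quad(n>m\ge0).
\end{equation}

\begin{teo}
Let $a\in\mathcal L$ satisfy \eqref{nonres}. All limits below are taken as $n\to+\infty$.
\begin{itemize}
\item[{\rm(a)}] If $\limsup|c_n|<\mu_0$, then the problem \eqref{cp} is well posed.
\item[{\rm(b)}] If $a$ is real and $\liminf c_n>-\muR$, then it is well posed if and only if \eqref{series} holds.
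\item[{\rm(c)}] If $\liminf\R c_n\ge-\muC$, then it is well posed if and only if \eqref{S} holds.
\item[{\rm(d)}] If $\eta_{n+1}-\eta_n\to0$, then it is well posed if and only if $\{\eta_n\}$ is bounded, its nonzero limit points lie in $\mathcal E$, and \eqref{S} holds.
\end{itemize}
\end{teo}

{\it Proof}. By Theorem 1, in each case we have to decide whether $\{\eta_n\}$ is stable.

(a) Take $\mu$ with $\limsup|c_n|<\mu<\mu_0$, and consider the image of the disk $|c|\le\mu$ under the mapping $c\mapsto\theta/(q^\alpha+c)$. By the definition of $\mu_0$, it does not meet $\partial\mathcal E$. It contains the point $\theta q^{-\alpha}$, which lies in $\mathcal E$ because $T(\theta q^{-\alpha})$ has the eigenvalues $\sigma,\tau$. Hence the image is a closed disk $\{|\eta-\zeta|\le r\}\subset\mathcal E$. It contains $\eta_n$ for large $n$, and $0\notin\mathcal E$, so that \eqref{basic} holds.

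Write \eqref{hom} as $X_{n+1}=T(\zeta)X_n+(\eta_n-\zeta)Z_ng$. Then
$$
Z_n=Z^0_n+\sum_{k=m}^{n-1}p_{n-k}(\eta_k-\zeta)Z_k ,
$$
where $Z^0_n$ and $p_j$ are the first components of $T(\zeta)^{n-m}X_m$ and $T(\zeta)^{j-1}g$. Both decay exponentially. Computing the first component of $(z-T(\zeta))^{-1}g$, we get
$$
\sum_{j\ge1}p_jz^{-j}=\frac1{h(z)-\zeta},\qquad|z|=1 .
$$
The maximum of the modulus of this function equals $\lambda/r$ with some $\lambda<1$. By Parseval's identity, for large $m$ and any $n\ge m$,
$$
\|Z\|_{\ell^2[m,n]}\le C\|X_m\|+\lambda\|Z\|_{\ell^2[m,n]} .
$$
Together with the equation for $R_n$ in \eqref{sys}, this gives $\sum_{n\ge m}\|X_n\|^2\le C\|X_m\|^2$. On the other hand, \eqref{slow} with $\mathcal N=\|\cdot\|$ would give $\|X^j_n\|\ge1/2$ for at least $j/M$ values of $n$. By Lemma 2, the sequence is stable.

(b) For large $n$ we have $0<\eta_n\le\bar\eta$ with some $\bar\eta<2$, and $\eta_n$ is comparable with $(1+|c_n|)^{-1}$. Thus \eqref{series} means that $\sum|\eta_n|=\infty$, and it is necessary.

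The second column of $T(\eta)$ has norm 1. For $\eta\ge0$, the first one has the norm
\begin{equation}\label{col}
|1-(1-\rho)\eta|+\rho\eta=\max\{1-(1-2\rho)\eta,\ \eta-1\}.
\end{equation}
For $\eta\le\bar\eta$ this is at most $1-\gamma\eta$, where $\gamma=\min(1-2\rho,\,2/\bar\eta-1)>0$. Hence solutions of \eqref{hom} satisfy
$$
\|X_{n+1}\|\le\|X_n\|-\gamma|\eta_nZ_n|
$$
for large $n$. Summing, we obtain $\sum_{n\ge m}|\eta_nG(n,m)|\le1/\gamma$ for large $m$. The sufficiency follows from Lemma 3.

(c), (d) We treat these cases together, using the notation \eqref{win}. We begin with one observation for each case.

In case (c), $\R\eta_n^{-1}\ge\beta/2-o(1)$. As $\beta>1$, for large $n$ we have
\begin{equation}\label{disk}
|\eta_n|^2\le2\R\eta_n,\qquad|\eta_n|\le2,\qquad 2\R\eta_n-\beta|\eta_n|^2\ge-o(1)|\eta_n| .
\end{equation}

In case (d), under \eqref{basic},
\begin{equation}\label{obs}
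\eta_{m_j}\to0\quad\text{implies}\quad\varepsilon_j\to0 .
\end{equation}
Indeed, suppose that $\varepsilon_j\ge2\gamma>0$ along a subsequence. Since $\eta_{n+1}-\eta_n\to0$, the number of $k\in J_j$ with $|\eta_k|\ge\gamma$ then tends to infinity, whereas $s(m_j,n_j)\le t+M$.

{\it Necessity}. Let $\{\eta_n\}$ be stable. In case (d), if $\eta_{m_j}\to\zeta\ne0$, then
$$
\|T(\zeta)^l\|=\lim_j\|\Phi(m_j+l,m_j)\|\le Ce^{-\delta l|\zeta|},
$$
so that $\zeta\in\mathcal E$. In particular, $\R\zeta>0$.

In both cases, fix $t$ such that $Ce^{-\delta t}\le1/2$, with the constants from \eqref{exp}. We claim that there is no sequence $m_j\to\infty$ with $\limsup\sum_{J_j}\R\eta_k\le0$. Suppose there is one. In case (c), $\varepsilon_j\to0$ by \eqref{disk}. In case (d) we may assume that $\eta_{m_j}\to\zeta$. If $\zeta\ne0$, the sets $J_j$ have bounded cardinality and $\liminf\sum_{J_j}\R\eta_k\ge\R\zeta>0$. So $\zeta=0$, and $\varepsilon_j\to0$ by \eqref{obs}. Now Lemma 4 with $X_{m_j}=e_1$ gives $\|X_{n_j}\|\ge|W_{n_j}|\ge1-o(1)$, contrary to the choice of $t$.

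The claim shows that the sum of $\R\eta_k$ over every sufficiently distant interval of the form \eqref{win} is at least some $\delta_0>0$. The sum of $|\eta_k|$ over it is at most $t+M$. Cutting $\{m,\ldots,n-1\}$ into consecutive intervals of this form and a remainder with $\sum|\eta_k|<t$, we obtain \eqref{S}.

{\it Sufficiency}. Now \eqref{basic} and \eqref{S} hold. Fix $t$ so large that $\sum_{k=m}^{n-1}\R\eta_k\ge1$ whenever $s(m,n)\ge t$. Suppose that $\{\eta_n\}$ is not stable. Take $m_j$ and $X^j$ from Lemma 2 for the norm given by
$$
\mathcal N(X_n)^2=E_n=|W_n|^2+\rho^{-1}|R_n|^2 ;
$$
the superscript $j$ will be omitted. It suffices to prove that $\varepsilon_j\to0$ along a subsequence. Indeed, Lemma 4 then gives $\mathcal N(X_{n_j})\le e^{-1}+o(1)$, which contradicts \eqref{slow}.

In case (d) we may assume that $\eta_{m_j}\to\zeta$ and that $X_{m_j}$ tends to a vector $X^*$. By \eqref{slow}, $\mathcal N(T(\zeta)^lX^*)\ge1$ for all $l$. Hence $\zeta\notin\mathcal E$, so that $\zeta=0$, and \eqref{obs} applies.

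In case (c) we use the identity
\begin{equation}\label{energy}
E_k-E_{k+1}=\left(2\R\eta_k-\beta|\eta_k|^2\right)|Z_k|^2+\frac\beta\rho|R_{k+1}-R_k|^2 .
\end{equation}
To verify it, note that by \eqref{sys} with $y_k=\eta_kZ_k$ both sides equal
$$
2\R(Z_k\bar y_k)-(1+\rho)|y_k|^2-2(1+\rho)\R(R_k\bar y_k)+(\rho^{-1}-\rho)|R_k|^2 .
$$
Fix $l\ge1$ and let $m_j\le k\le n_j+l$. In this range $s(m_j,k)$ and $\|X_k\|$ are bounded independently of $j$. Summing \eqref{energy} and using \eqref{disk}, we get
$$
E_k+\frac\beta\rho\sum_{i=m_j}^{k-1}|R_{i+1}-R_i|^2\le1+o(1),\qquad j\to\infty .
$$
But $E_k\ge1-o(1)$ by \eqref{slow}. Hence $E_k\to1$ uniformly in this range, and $R_{i+1}-R_i\to0$ uniformly for $m_j\le i<n_j+l$. Since $W_i-W_{i+1}=y_i=\rho^{-1}R_{i+1}-R_i$, it follows that
$$
W_k-W_{k+l}=l(\rho^{-1}-1)R_k+o(1)\qquad\text{uniformly in }k\in J_j .
$$
The modulus of the left-hand side is at most $2+o(1)$, so that $\limsup_j\max_{J_j}|R_k|\le2/l$. As $l$ is arbitrary, $R_k\to0$ uniformly on $J_j$. Then also $\eta_kZ_k=y_k\to0$ and, because $E_k\to1$, $|Z_k|\to1$ uniformly on $J_j$. Therefore $\varepsilon_j\to0$. $\qquad\blacksquare$

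\medskip
Under \eqref{old} we have $c_n\to0$ and $\{f(q^n)\}\in\ell^1$, so that part (a) contains Theorem 2 of \cite{K14}. Taking $a=0$ we see that, for $v\in\mathcal L$, the function $D^\alpha I^\alpha v$ exists and equals $v$ if and only if $\{v(q^n)\}\in bv_0$. This is the exact form of Lemma 3 of \cite{K14}. Part (d) applies, in particular, whenever $c_n$ has a limit different from $-q^\alpha$ on the Riemann sphere.

\bigskip
{\bf 4.4. Sharpness of the constants.} In the following examples $u_0=0$, $f$ is the indicator of $B_{-1}$, and $a=0$ on $B_{-1}$. Thus $a$ and $f$ are continuous, and $f$ has compact support. Any sequence of nonzero numbers $\eta_n$, $n\ge0$, comes from such a coefficient satisfying \eqref{nonres}, namely from $c_n=\theta/\eta_n-q^\alpha$. By \eqref{step} and \eqref{inf}, a strong solution can exist only if $\Phi(n,0)e_1\to0$.

\begin{exam}
Let $|z|=1$, $z\ne1$, and $a(|x|_K)=-\Lambda(z)|x|_K^{-\alpha}$ for $|x|_K\ge1$. Then there is no strong solution. Consequently, part {\rm(a)} fails if $|c_n|=\mu_0$ is allowed, and part {\rm(c)} fails if $\muC$ is replaced by any larger number.
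\end{exam}

{\it Proof}. Here $\eta_n=h(z)\ne0$. The matrix $T(h(z))$ has the eigenvalues $z$ and $\rho/z$, and $e_1$ is not an eigenvector. Hence $T(h(z))^ne_1\not\to0$. For (a), choose $z$ with $|\Lambda(z)|=\mu_0$. For (c), note that \eqref{S} holds because $\R h(z)>0$, and that $\R\Lambda(z)\to\muC$ as $z\to1$, by \eqref{ReL}. $\qquad\blacksquare$

\begin{exam}
There exists a real coefficient satisfying \eqref{series}, with $c_n\ge-\muR$ for all $n$, for which there is no strong solution.
\end{exam}

{\it Proof}. By \eqref{sys}, $T(0)^k$ tends to the projection $P:(Z,R)\mapsto(Z-R,0)$, and $PT(\eta)e_1=(1-\eta)e_1$. For $j\ge1$, choose first $k_j$ large and then $\gamma_j\in(0,1)$ small, so that $A_j=T(\gamma_j)^{k_j}T(2)$ satisfies $\|A_je_1+e_1\|\le2^{-j-1}$. By \eqref{col}, $\|A_j\|\le1$. It follows by induction that
$$
\|A_j\cdots A_1e_1-(-1)^je_1\|\le\sum_{i=1}^j2^{-i-1}<\frac12 .
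$$
Let $\{\eta_n\}$ consist of consecutive blocks, the $j$-th block being the number 2 followed by $k_j$ copies of $\gamma_j$. Then $c_n\ge-\muR$, with equality infinitely often, so that \eqref{series} holds. However $\Phi(n,0)e_1\not\to0$. $\qquad\blacksquare$

\medskip
The same construction explains why the general criterion involves ordered products. Let $2<\eta<2\beta$. The matrix $PT(\eta)$ has the eigenvalue $1-\eta<-1$, so that $T(\gamma)^kT(\eta)$ has spectral radius greater than 1 for suitable $k$ and $\gamma\in(0,1)$. The corresponding periodic sequence is not stable. But $\gamma,\eta\in\mathcal E$, whence $\|T(\gamma)^{kN}T(\eta)^N\|<1$ for large $N$. This gives a stable periodic sequence taking the same values with the same frequencies.

Let us compute $\mu_0$. Put $\omega(r)=(1-r)^2/r$ and $d=\omega(\rho)$. Since $d-\omega(\sigma)-\omega(\tau)=\kappa(1+\rho^{-1})>0$, there are angles $\psi_1,\psi_2>0$ with
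$$
\sin^2\psi_1=\omega(\sigma)/d,\qquad\sin^2\psi_2=\omega(\tau)/d,\qquad\psi_1+\psi_2<\pi/2 .
$$
For $|z|=1$ and $\xi=|z-1|^2\in(0,4]$ we have $|z-r|^2=r(\xi+\omega(r))$. Therefore
$$
\frac{|\Lambda(z)|^2}{q^{2\alpha}}=\frac{(\xi+\omega(\sigma))(\xi+\omega(\tau))}{\xi(\xi+d)}
=1+\frac{d\sin^2\psi_1\sin^2\psi_2}{\xi}-\frac{d\cos^2\psi_1\cos^2\psi_2}{\xi+d}.
$$
On $(0,\infty)$ this function decreases up to the point where $\xi/(\xi+d)=\tan\psi_1\tan\psi_2$, takes the value $\sin^2(\psi_1+\psi_2)$ there, and then increases. Hence
\begin{equation}\label{mu0}
\mu_0=\begin{cases}
q^\alpha-\dfrac{\theta}{2\beta},&\text{if }\tan\psi_1\tan\psi_2\ge\dfrac{4\rho}{(1+\rho)^2},\\[8pt]
q^\alpha\sin(\psi_1+\psi_2)&\text{otherwise}.
\end{cases}
\end{equation}
For instance, if $K=\mathbb Q_2$ and $\alpha=1$, then $\mu_0=4\sqrt{14}/9$, $\muR=5/3$, $\muC=13/9$.

In the first case of \eqref{mu0} the minimum is attained at $z=-1$, and part (a) is sharp even among real coefficients. In the second case we have not determined the best constant for part (a) restricted to real coefficients. It lies between $\max(\mu_0,\muR)$ and $q^\alpha-\theta/(2\beta)$.

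\bigskip
{\bf 4.5. Nonnegative coefficients.} For $a\ge0$ we can describe solvability also when the problem is not well posed.

\begin{teo}
Let $a,f\in\mathcal L$, $a\ge0$. If $f\notin\mathcal R_a$, then \eqref{cp} has no strong solution. If $f\in\mathcal R_a$, then a strong solution exists for every $u_0$ when \eqref{series} holds, and for exactly one $u_0$ when it fails. For given $u_0$, there is at most one strong solution.
\end{teo}

{\it Proof}. In view of Lemma 5 and Theorems 1 and 2, it remains to consider the case $f\in\mathcal R_a$, $\sum_{n\ge0}\eta_n<\infty$. For any $u_0$, \eqref{Y} and \eqref{gron} show that $Y_n$ is bounded and $\sum_{n\ge0}|y_n|<\infty$. By \eqref{sys}, $Z_n$ has a limit $Z_\infty$, which is linear in $(u_0,f)$. The mild solution is strong if and only if $Z_\infty=0$. So it suffices to show that $Z_\infty\ne0$ for $u_0=1$, $f=0$.

For these data $u$ is real, and it is positive near the origin. By \eqref{point} and \eqref{ZI},
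$$
\tau^n(q^\alpha+c_n)u(q^n)=Z_n=\tau^{n-1}+\kappa\sum_{k<n}\varphi_{n-k}a(q^k)u(q^k).
$$
By induction, $u(q^n)>0$ and $Z_n\ge\tau^{n-1}$ for all $n$. Suppose that $Z_\infty=0$. Then Lemma 1 gives $Z_n=\sum_k\rho^{(n-k)_+}y_k$ with $y_k>0$. Hence $Z_n$ decreases, and $W_n=\sum_{k\ge n}\eta_kZ_k=o(Z_n)$. Thus $R_n/Z_n\to1$, and \eqref{sys} gives $R_{n+1}/R_n\to\rho$. Since $\rho<\tau$, this contradicts the inequality $Z_n\ge\tau^{n-1}$. $\qquad\blacksquare$

\medskip
For $a\ge0$, the assumption $a\in\mathcal L$ is itself necessary. Indeed, let $u$ be a strong solution with $u_0=1$, $f=0$; we may take it real. Put $\lambda=\max(\sigma,\tau)$, $\lambda'=\min(\sigma,\tau)$, and form $y_n$, $Z_n$ for the functions $u-1$ and $v=-au$. By \eqref{D}, $Z_n=\sum_k\rho^{(n-k)_+}y_k$, so that \eqref{rec2} holds. By \eqref{init}, $y_n=O(\lambda^n)$ as $n\to-\infty$, and hence $p_n=\lambda^{-n}Z_n$ is bounded for $n\le0$. The relation \eqref{rec2} takes the form
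$$
\lambda(p_{n+1}-p_n)-\lambda'(p_n-p_{n-1})=\kappa\lambda^{-n}a(q^n)u(q^n).
$$
Since $u>1/2$ near the origin, summation gives $\sum_{n\le0}\lambda^{-n}a(q^n)<\infty$. For $\alpha\ne1$ this means that $a\in\mathcal L$. For $\alpha=1$ the sequence $p_n$ is bounded and convex near $-\infty$, so that its differences tend to zero there. Summing twice, we get $\sum_{n\le0}|n|q^na(q^n)<\infty$.

\bigskip
{\bf 4.6. Nonlinear equations.} Part (b) of Theorem 2 places no restriction on the oscillation of the coefficient, and therefore extends to nonlinear problems.

\begin{teo}
Let $F:q^{\mathbb Z}\times\mathbb R\to\mathbb R$ be such that $F(\cdot,0)\in\mathcal L$, $\{F(q^n,0)\}\in bv_0$, and
$$
-A(r)\le\frac{F(r,\xi)-F(r,\xi')}{\xi-\xi'}\le B(r),\qquad\xi\ne\xi',
$$
with nonnegative $A,B\in\mathcal L$. Suppose that $r^\alpha B(r)<q^\alpha$ for all $r\in q^{\mathbb Z}$, and
$$
\limsup_{r\to\infty}r^\alpha B(r)<\muR,\qquad\sum_{n\ge0}\frac1{1+q^{\alpha n}A(q^n)}=\infty .
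$$
Then the problem $D^\alpha u=F(|x|_K,u)$, $u(0)=u_0$, has a unique real strong solution for every $u_0\in\mathbb R$.
\end{teo}

{\it Proof}. The mappings in Lemma 5 are continuous, and their difference quotients are at least $1-q^{\alpha(n-1)}B(q^n)>0$. So they are bijective, there is a unique mild solution $u$, and no other function can be a strong solution. Put $f=F(\cdot,0)$. Let $a=(f-F(\cdot,u))/u$ where $u\ne0$, and $a=0$ elsewhere. Then $-B\le a\le A$, and $u$ is the mild solution of \eqref{cp}. By Theorem 2(b) it is a strong one. $\qquad\blacksquare$

\medskip
Example 2 and Theorem 3 show that the conditions on $B$ and $A$ at infinity are sharp already for linear $F$. Since $\theta<q^\alpha-1$, we have $\muR>1$. Thus Theorem 4 contains Theorem 3 of \cite{K20}, without requiring $F$ to be bounded or to decay uniformly in $u$. It also admits the singularities at the origin considered in \cite{AKS}.

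\begin{thebibliography}{99}

\bibitem{AKS} A. V. Antoniouk, A. N. Kochubei and M. V. Serdiuk, Pseudo-differential equations with weak degeneration for radial functions of $p$-adic argument, {\it J. Math. Anal. Appl.} {\bf 523} (2023), 127026; arXiv:2203.06623.

\bibitem{BGM} A. Bendikov, A. Grigor'yan and S. Molchanov, Hierarchical Schr\"odinger-type operators: the case of potentials with local singularities, arXiv:2006.01821.

\bibitem{C} W. A. Coppel, {\it Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, Berlin, 1978.

\bibitem{D} R. Datko, Uniform asymptotic stability of evolutionary processes in a Banach space, {\it SIAM J. Math. Anal.} {\bf 3} (1972), 428--445.

\bibitem{GFJ} E. Ghadimi, H. R. Feyzmahdavian and M. Johansson, Global convergence of the heavy-ball method for convex optimization, arXiv:1412.7457.

\bibitem{HP} D. Hinrichsen and A. J. Pritchard, {\it Mathematical Systems Theory I}, Springer, Berlin, 2005.

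\bibitem{K01} A. N. Kochubei, {\it Pseudo-Differential Equations and Stochastics over Non-Archimedean Fields}, Marcel Dekker, New York, 2001.

\bibitem{K14} A. N. Kochubei, Radial solutions of non-Archimedean pseudo-differential equations, {\it Pacific J. Math.} {\bf 269} (2014), 355--369. Statements are numbered as in arXiv:1302.4850.

\bibitem{K20} A. N. Kochubei, Nonlinear pseudo-differential equations for radial real functions on a non-Archimedean field, {\it J. Math. Anal. Appl.} {\bf 483} (2020), 123609; arXiv:1907.11545.

\bibitem{P} B. T. Polyak, Some methods of speeding up the convergence of iteration methods, {\it USSR Comput. Math. Math. Phys.} {\bf 4} (1964), no. 5, 1--17.

\bibitem{Se} M. Serdiuk, Pseudodifferential equations with regular singularity for radial functions of the $p$-adic argument, {\it Ukr. Mat. Zh.} {\bf 76} (2024), no. 5; doi:10.3842/umzh.v76i5.7769.

\bibitem{Su} Y. Sun, Sharp Hardy inequalities for the Vladimirov--Taibleson operator on $\mathbb Q_p^n$, arXiv:2610.04463.

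\bibitem{UPS} V. Ugrinovskii, I. R. Petersen and I. Shames, Global convergence and asymptotic optimality of the heavy ball method for a class of non-convex optimization problems, arXiv:2202.02914.

\bibitem{VVZ} V. S. Vladimirov, I. V. Volovich and E. I. Zelenov, {\it $p$-Adic Analysis and Mathematical Physics}, World Scientific, Singapore, 1994.

\end{thebibliography}

\end{document}
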